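# Heavy-tailed sampling with subpolynomially many queries, and the convexity threshold where it stops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sampling from $\pi\propto V^{-\beta}$ on $\mathbb R^d$, where $V$ is positive, smooth and strongly convex with condition number $\kappa$. If $V^{\beta/(d+1)}$ is convex, we reduce the problem to $\kappa\cdot\mathrm{polylog}$ calls to any strongly log-concave sampler. This hypothesis is weaker than that of He, Farghly, Balasubramanian and Erdogdu, and it allows an infinite mean. For bounded $\kappa$ and polynomially bounded $\beta$, the reduction gives total variation error $\varepsilon$ with $(d/\varepsilon)^{o(1)}$ queries, or with $d^{1/5}\,\mathrm{polylog}(d/\varepsilon)$ queries. We also give a high-accuracy sampler for every $\beta>d/2$. Finally, we show that $\Omega(d)$ queries can be necessary if the convexity exponent is increased by any constant factor.

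## 1. Setting, previous work and results

Throughout, $d\ge2$, and $V\in C^2(\mathbb R^d)$ is positive with
$$\alpha I\preceq\nabla^2V\preceq LI,\qquad \kappa=L/\alpha .$$
The target is $\pi\propto V^{-\beta}$ with $\beta>d/2$, which is exactly the integrability condition. Its moments of order $r>0$ are finite precisely for $r<\nu_0:=2\beta-d$.

The parameters are known. The minimizer of $V$ is given, and we take it to be $0$. We count two operations:

- A **query** returns $V(x)$ and $\nabla V(x)$.
- A **call** returns a fresh sample from $\rho_s\propto e^{-sV}$, for an $s>0$ of our choice. Every $\rho_s$ is strongly log-concave with condition number $\kappa$.

We take $\varepsilon\in(0,1/4)$, and $\tilde O$ hides polylogarithmic factors.

### Previous work

He, Farghly, Balasubramanian and Erdogdu [1, Theorem 2] analyze an Euler discretization of an Itô diffusion under the further hypothesis
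$$|\nabla V|^2\le\alpha C_VV,\qquad \delta_0:=\frac{4(\beta-1)}{C_Vd}-1>0. \tag{H}$$
This forces finite variance. For $V=1+|x|^2$, they reach $W_2$ error $\varepsilon$ in $\tilde O(d^4/\varepsilon^2)$ steps if $\nu_0=3$, and in $\tilde O(1/\varepsilon^2)$ steps if $\nu_0=d+2$.

He, Mousavi-Hosseini, Balasubramanian and Erdogdu [2] obtain $\log(1/\varepsilon)$ rates with a stable proximal sampler. For Student targets, its implementable version has this rate when $\nu_0\ge1$, and a polynomial rate when $\nu_0<1$.

Milinanni, Farghly and Yang [3] study stereographic and sub-Cauchy projection samplers for densities $W^{-(d+\nu)}$ with $W$ convex. From a warm start and at fixed accuracy, they prove mixing time $O(d^2\log d)$ when $\nu\gtrsim d$. For fixed $\nu>1$ they prove $O(d^a)$ for every $a>3+3/(\nu-1)$. Radial symmetry and a curvature condition improve these to $O(d\log d)$ and $a>2+2/(\nu-1)$. Their regularity assumptions differ from ours and do not include strong convexity. Other approaches include [4, 5].

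For log-concave targets, OpenAI [6] proved that subpolynomially many queries suffice. We use the following two results. Each gives a sample within total variation (TV) distance $\varepsilon$ of a strongly log-concave target with a $C^2$ potential, condition number $\kappa$ and known minimizer.

- **(S1)** [7, Theorem 1], building on [6]: for each fixed $\zeta>0$, $C_\zeta\kappa(d+\kappa+1/\varepsilon)^\zeta$ queries suffice.
- **(S2)** [8]: $\tilde O(\kappa d^{1/5})$ expected queries suffice.

These do not apply to $\pi$, which does not even satisfy a Poincaré inequality.

### Results

Our hypothesis says that $\pi$ is $(-1/\nu)$-concave in the sense of Borell, for a known $\nu>0$:
$$V^{\beta/(d+\nu)}\ \text{is convex.}\tag{B$_\nu$}$$

**Theorem 1 (reduction).** Assume $(\mathrm B_\nu)$. Put $\bar\nu=\min(\nu,1)$ and $\Lambda=\log\frac{e\kappa\beta}{\bar\nu\varepsilon}$. There is an algorithm whose output is within TV distance $\varepsilon$ of $\pi$ and which makes at most
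$$M=C\kappa\,\bar\nu^{-2}\Lambda^7$$
calls and at most $M$ queries, where $C$ is an absolute constant. It suffices that each call is accurate to $\varepsilon/(2M)$ in TV.

Implementing the calls by (S1) or (S2) gives the following.

**Corollary 2.** Under $(\mathrm B_\nu)$, TV error $\varepsilon$ is achievable without a warm start using either

- (a) $C_\zeta\,\kappa^2\bar\nu^{-2}\big(\kappa d/(\bar\nu\varepsilon)\big)^{\zeta}\log^8(e\beta)$ queries, for any fixed $\zeta>0$; or
- (b) $\tilde O(\kappa^2\bar\nu^{-2}d^{1/5})$ expected queries.

**Corollary 3 (the setting of [1]).** Hypothesis (H) implies $(\mathrm B_1)$. If moreover $\delta_0\ge c/d$ for a constant $c>0$, then the bounds of Corollary 2, with $\bar\nu=1$ and constants depending on $c$, also suffice for $W_2$ error $\varepsilon\sqrt{V(0)/\alpha}$.

Both examples of [1] have $\delta_0\ge1/d$. Thus the bound $\tilde O(d^4/\varepsilon^2)$ becomes $(d/\varepsilon)^{o(1)}$.

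Our hypothesis is strictly weaker than (H). For $V=1+x^\top\Sigma x$, the function $\sqrt V$ is convex, so $(\mathrm B_{\nu_0})$ holds for every $\beta>d/2$. For the same $V$, (H) requires $\beta>1+\kappa d/2$. Section 5 also shows that every $V$ satisfies $(\mathrm B_\nu)$ with
$$\nu=\frac{\beta}{1-1/(2\kappa)}-d, \tag{1}$$
whenever this number is positive.

The next two theorems describe what happens without $(\mathrm B_\nu)$.

**Theorem 4 (all integrable targets).** Let $\beta>d/2$ be arbitrary and set
$$T=\nu_0^{-1}\big(d\log\kappa+2\log(20/\varepsilon)\big)+\log(10\beta/\varepsilon).$$
Then TV error $\varepsilon$ is achievable with $M'=O\big(dT^2\log^2(dT/\varepsilon)\big)$ calls and queries. It suffices that each call is accurate to $\varepsilon/(2M')$.

**Theorem 5 (lower bound).** Fix $\theta\in(1/2,1)$ and $\zeta>0$. There are constants $\kappa,c,d_0>0$ with the following property. If $d\ge d_0$ and $(d+1)/2\le\beta\le\theta d$, then every randomized adaptive algorithm achieving TV error $1/10$ needs at least $cd$ queries in the worst case. This holds even under the promise that $V^{(1+\zeta)\beta/d}$ is convex.

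Together with (1) and (S1), these results determine the dimension exponent. Let $\beta=\theta d$ and $\varepsilon=1/10$, and let $\kappa$ be a sufficiently large constant depending on $\theta$. The worst-case query complexity is then
$$d^{1+o(1)}\quad\text{for }\tfrac12<\theta<1,\qquad\qquad d^{o(1)}\quad\text{for }\theta\ge1 .$$

To my knowledge, these are the first subpolynomial TV bounds and the first algorithm-independent polynomial lower bound for this class.

**Scope.** Our algorithm is not the Euler scheme of [1], and we count oracle operations rather than arithmetic. We do not claim that the dependence on $\kappa$ is optimal. In the lighter-tailed example of [1], their $W_2$ bound $\tilde O(\varepsilon^{-2})$ remains smaller at fixed $\varepsilon$. Ours is smaller once $\varepsilon\le d^{-c}$, for any fixed $c>0$.

**Method.** The target is a mixture of the laws $\rho_s$, but the mixing weights involve unknown normalizing constants. Estimating these directly costs about $d$ calls. Under $(\mathrm B_\nu)$, a perspective transform turns the components into slices of one log-concave function. A dimension-free stability estimate for the Prékopa–Leindler inequality then shows that neighboring slices are nearly translates of each other. The translation can be computed from a single sample, which makes ratios of normalizing constants cheap to estimate.

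### Standard tools

- **Prékopa's theorem.** Marginals of log-concave functions are log-concave.
- **Caffarelli's contraction theorem [9].** If $\nabla^2P\preceq bI$ and $\nabla^2Q\succeq aI$, the Brenier map from the probability density $e^{-P}$ to the probability density $e^{-Q}$ is $\sqrt{b/a}$-Lipschitz.
- **Pisier's inequality [10].** For a standard Gaussian vector $G$ and a Lipschitz map $u:\mathbb R^d\to\mathbb R^d$, we have $\mathbb E|u(G)-\mathbb Eu(G)|\le2\,\mathbb E\|Du(G)\|_{\rm HS}$.

The last two imply that if $X$ is $a$-strongly log-concave, then
$$\mathbb E|u(X)-\mathbb Eu(X)|\le 2a^{-1/2}\,\mathbb E\|Du(X)\|_{\rm HS}. \tag{2}$$

## 2. The lift

Sections 2–4 assume $(\mathrm B_\nu)$. Dividing $V$ by a constant, we assume $V(0)=1$. Since $V$ is convex, we may increase $\nu$ so that $\nu\ge\beta-d$. Put
$$p=(d+\nu)/\beta\ge1 .$$
The convex function $V^{1/p}$ grows at least linearly, while $V$ grows quadratically. Hence $p\le2$, that is, $\nu\le\nu_0$.

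For $y\in\mathbb R^d$ and $\tau>0$, define
$$F(y,\tau)=\tau^pV(y/\tau)-\nu\log\tau,\qquad f(\tau)=-\log\int e^{-F(y,\tau)}dy,\qquad \mu_\tau=e^{f(\tau)-F(\cdot,\tau)} .$$
The term $\tau^pV(y/\tau)$ is the $p$-th power of the perspective of $V^{1/p}$, so it is jointly convex. Therefore $F$ is jointly convex. By Prékopa's theorem, $f(\tau)+\nu\log\tau$ is convex, and so is $f$.

Write $s=\tau^p$. Then $\mu_\tau$ is the law of $\tau X$ with $X\sim\rho_s$, so sampling from it costs one call. Also $e^{-f(\tau)}=s^\beta\int e^{-sV}$. The identity $\Gamma(\beta)V^{-\beta}=\int_0^\infty s^{\beta-1}e^{-sV}ds$ gives
$$\pi=\int\rho_{\tau^p}\,\lambda(d\tau),\qquad \lambda(d\tau)\propto e^{-f(\tau)}\,\frac{d\tau}{\tau}. \tag{3}$$
It therefore suffices to sample from $\lambda$ and make one more call. Put $\Phi(u)=f(e^u)$.

**Lemma 6.** The function $f$ has a minimizer $\tau_*=e^{u_*}$, and:

- (a) $f(\tau)-f(1)\ge s-1-\frac{\nu_0}2\log s-\frac d2\log\kappa$.
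- (b) $|\Phi'(u)|\ge\nu/2$ whenever $|u-u_*|\ge1$.
- (c) $\Phi(u)-\Phi(u_*)<1$ whenever $|u-u_*|\le r_0:=1/(5\sqrt\beta)$.
- (d) $\tau^2f''(\tau)\le2s+6\beta$.

*Proof.* Part (a) follows from $1+\frac\alpha2|x|^2\le V\le1+\frac L2|x|^2$ and Gaussian integration. It implies that a minimizer exists.

Since $f+\nu\log\tau$ is convex, $e^{-u}(\Phi'(u)+\nu)$ is nondecreasing. It equals $\nu e^{-u_*}$ at $u_*$, which gives (b).

Let $m=\mathbb E_{\rho_s}[sV]$. We have $0\le V-1\le\langle x,\nabla V\rangle$, and integration by parts gives $\mathbb E_{\rho_s}[s\langle x,\nabla V\rangle]=d$. Thus $s\le m\le s+d$. Differentiation gives
$$\Phi'=p(m-\beta),\qquad \Phi''=p^2\big(m-\operatorname{Var}_{\rho_s}(sV)\big)\le p^2m .$$
At $u_*$ we have $s\le m=\beta$. Since $d<2\beta$, it follows that $\Phi''\le4(e^2\beta+d)\le40\beta$ on $[u_*-1,u_*+1]$. This gives (c).

Finally, $\tau^2f''=\Phi''-\Phi'\le2m+2\beta$, which gives (d). ∎

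## 3. Neighboring slices are nearly translates

Fix an interval $I=[\tau-h,\tau+h]$ with $h\le\tau/3$. Write $F_\pm=F(\cdot,\tau\pm h)$ and $F_0=F(\cdot,\tau)$, and define $f_\pm,f_0$ likewise. Set
$$\eta=\eta(I)=f_++f_--2f_0\ge0,\qquad S(z,c)=F_+(z+c)+F_-(z-c)-2F_0(z)\ge0 .$$

We have $aI\preceq\nabla^2F_\pm\preceq bI$ with $a=\alpha(\tau+h)^{p-2}$ and $b=L(\tau-h)^{p-2}$. The ratio $K=b/a$ is at most $2\kappa$.

The function $S(z,\cdot)$ is nonnegative, $2a$-strongly convex and $2b$-smooth. In particular $|\nabla_cS|^2\le4bS$. If $c(z)$ denotes its minimizer, then
$$a|c-c(z)|^2\le S(z,c),\qquad \Big|\sqrt{S(z,c)}-\sqrt{S(z,c')}\Big|\le\sqrt b\,|c-c'| . \tag{4}$$

The next proof tracks the deficit in the transport proof of the Prékopa–Leindler inequality. See Eldan and Klartag [11] for a related use of the Brenier map in stability questions.

**Lemma 7 (stability).** Suppose $K\eta\le\xi^4$ with $0<\xi\le1$. Then there is $c_*\in\mathbb R^d$ such that the set
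$$\Omega=\Big\{z:\ \sqrt{S(z,c_*)}+\sqrt b\,|c(z)-c_*|\le\xi\Big\}$$
satisfies $\mu_\tau(\Omega)\ge1-19\xi$.

*Proof.* Let $X\sim\mu_{\tau-h}$, and let $\mathsf T$ be the Brenier map from $\mu_{\tau-h}$ to $\mu_{\tau+h}$. Caffarelli's theorem, applied in both directions, shows that $\mathsf T$ is bi-Lipschitz. Almost everywhere, $D\mathsf T$ is symmetric with eigenvalues $\lambda_i\in[K^{-1/2},K^{1/2}]$. Put
$$Z=\frac{X+\mathsf T(X)}2,\qquad Y=\frac{\mathsf T(X)-X}2,\qquad Q=\sum_i\log\frac{(1+\lambda_i(X))^2}{4\lambda_i(X)}\ge0 .$$

The map $X\mapsto Z$ is also bi-Lipschitz. Writing $\mathcal H$ for differential entropy, a change of variables gives
$$2\mathcal H(Z)-\mathcal H(X)-\mathcal H(\mathsf T(X))=\mathbb EQ .$$
We also have
$$\mathbb EF_-(X)=\mathcal H(X)+f_-,\qquad \mathbb EF_+(\mathsf T(X))=\mathcal H(\mathsf T(X))+f_+,$$
$$\mathbb EF_0(Z)=\mathcal H(Z)+f_0+\mathrm{KL}(\mathrm{Law}\,Z\,\|\,\mu_\tau).$$
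Combining these identities,
$$\eta=\mathbb ES(Z,Y)+\mathbb EQ+2\,\mathrm{KL}(\mathrm{Law}\,Z\,\|\,\mu_\tau). \tag{5}$$
All three terms are nonnegative, so each is at most $\eta$.

Let $r_i=(\lambda_i-1)/(\lambda_i+1)$. Then $Q=-\sum_i\log(1-r_i^2)\ge\sum_ir_i^2$. If $\lambda_i\le3$, then $|\lambda_i-1|\le4|r_i|$. If $\lambda_i>3$, then $r_i>1/2$, so $|\lambda_i-1|\le\sqrt K\le4\sqrt Kr_i^2$. Hence
$$\|D\mathsf T-I\|_{\rm HS}\le4\sqrt Q+4\sqrt K\,Q .$$
Set $c_*=\mathbb EY$. By (2) and (5),
$$\sqrt b\,\mathbb E|Y-c_*|\le4\big(\sqrt{K\eta}+K\eta\big)\le8\xi^2 .$$

By (4),
$$\sqrt{S(Z,c_*)}+\sqrt b\,|c(Z)-c_*|\le(1+\sqrt K)\sqrt{S(Z,Y)}+2\sqrt b\,|Y-c_*| .$$
The right side has expectation at most $18\xi^2$, so $\mathbb P(Z\notin\Omega)\le18\xi$. By (5) and Pinsker's inequality, the TV distance between $\mathrm{Law}\,Z$ and $\mu_\tau$ is at most $\sqrt\eta/2\le\xi$. ∎

We now turn this into a property that an algorithm can test. For $(c,w)\in\mathbb R^d\times\mathbb R$ and $t\in[-1,1]$, put
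$$g_t(z)=F(z+tc,\tau+th)-F(z,\tau)-tw,\qquad G_{c,w}=\{z:\ g_1(z)\le1,\ g_{-1}(z)\le1\}.$$
We call $(c,w)$ a **certificate** for $I$ if $\mu_\tau(G_{c,w})\ge1/2$.

**Lemma 8 (finding certificates).** There is an absolute constant $c_0>0$ with the following property. For $\delta\in(0,1/2)$, there is a procedure that returns either a pair $(c,w)$ or nothing, such that with probability at least $1-\delta$:

1. any returned pair is a certificate for $I$;
2. a pair is returned if $\eta(I)\le c_0/\kappa$.

It uses $O\big(\log^2(1/\delta)+\sqrt\kappa\,\log(\kappa(\tau^p+d))\log(1/\delta)\big)$ calls and queries.

*Proof.* Let $\xi$ be a small absolute constant and put $c_0=\xi^4/2$. One *trial* consists of three steps:

1. Draw $z',z''\sim\mu_\tau$ independently.
2. Compute an approximation $c$ to $c(z')$ by $O(\sqrt\kappa\log(\kappa(\tau^p+d)))$ steps of accelerated gradient descent on $S(z',\cdot)$, starting at $0$.
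3. Set $w=\ell(z'')$, where $\ell(z)=\frac12\big(F_+(z+c)-F_-(z-c)\big)$.

Suppose $\eta\le c_0/\kappa$. We claim that a trial gives $\mu_\tau(G_{c,w})\ge0.9$ with probability at least $1/2$.

First consider the optimization error. For $\sigma=\tau\pm h$,
$$0\le\sigma^pV(z/\sigma)\le\sigma^p+\tfrac L2\sigma^{p-2}|z|^2\le2\kappa\,\tau^pV(z/\tau).$$
Consequently
$$b|c(z)|^2\le K\big(S(z,0)-S(z,c(z))\big)\le8\kappa^2\tau^pV(z/\tau).$$
The right side has $\mu_\tau$-mean at most $8\kappa^2(\tau^p+d)$. By Markov's inequality and the linear convergence of accelerated gradient descent, $\sqrt b\,|c-c(z')|\le\xi$ with probability at least $0.99$.

Condition on this event and on $z'\in\Omega$. Then $\sqrt b\,|c-c_*|\le2\xi$, so (4) gives $S(z,c)\le9\xi^2$ for all $z\in\Omega$.

Put $\bar\ell=(f_+-f_-)/2$. We have
$$F_\pm(z\pm c)-F_0(z)=\tfrac12S(z,c)\pm\ell(z),\qquad f_\pm-f_0=\tfrac12\eta\pm\bar\ell .$$
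Both densities $\mu_{\tau\pm h}(\cdot\pm c)$ integrate to one. Averaging these two identities gives
$$\mathbb E_{\mu_\tau}\big[e^{-S(\cdot,c)/2}\cosh(\ell-\bar\ell)\big]=e^{-\eta/2}\le1 .$$
Therefore
$$\mathbb E_{\mu_\tau}\big[1_\Omega\,(\cosh(\ell-\bar\ell)-1)\big]\le e^{9\xi^2/2}-1+19\xi .$$
For small $\xi$, the set $\Omega'=\{z\in\Omega:|\ell(z)-\bar\ell|\le1/4\}$ thus has measure at least $0.9$. If $z''\in\Omega'$, then every $z\in\Omega'$ satisfies
$$g_{\pm1}(z)=\tfrac12S(z,c)\pm(\ell(z)-w)\le1 .$$
The trial therefore succeeds with probability at least $1-0.01-19\xi-0.1\ge1/2$. This proves the claim.

Run $O(\log(1/\delta))$ trials. For each, estimate $\mu_\tau(G_{c,w})$ from $O(\log(1/\delta))$ fresh samples. Return the first pair whose empirical frequency is at least $3/4$, if there is one. Hoeffding's inequality and a union bound give both assertions. ∎

The next lemma combines Bennett's acceptance-ratio identity [12] with inverse binomial sampling [13].

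**Lemma 9 (using certificates).** Let $(c,w)$ be a certificate for $I$. For $t\in[-1,1]$, put
$$r(t)=f(\tau+th)-f(\tau)-tw .$$
Then $|r(t)|\le2$. Moreover, $r(t)$ has an unbiased estimator that is sub-Gaussian with an absolute constant. The estimator tosses two coins, each until it first shows heads. Each toss costs one call and two queries, and shows heads with probability at least $e^{-4}$.

*Proof.* The function $t\mapsto g_t(z)$ is convex and vanishes at $0$, so $g_t\le1$ on $G_{c,w}$. Hence $e^{-r(t)}=\mathbb E_{\mu_\tau}e^{-g_t}\ge1/(2e)$, and $r(t)\le2$. Convexity of $r$ gives $r(t)\ge-r(-t)\ge-2$.

For the first coin, draw $z\sim\mu_\tau$ and show heads with probability $\min(1,e^{-g_t(z)})$. Its overall heads probability is $q_1\ge1/(2e)$.

For the second coin, draw $y\sim\mu_{\tau+th}$, set $z=y-tc$, and show heads with probability $\min(1,e^{g_t(z)})$. Here $z$ has density $e^{r(t)-g_t}\mu_\tau$. Its overall heads probability is therefore $q_2=e^{r(t)}q_1\ge e^{-4}$.

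Let $n_i$ be the number of tails of coin $i$ before its first head, and put $E_i=\sum_{k=1}^{n_i}1/k$. Then
$$\mathbb EE_i=\sum_{k\ge1}\frac{(1-q_i)^k}{k}=-\log q_i .$$
So $E_1-E_2$ has mean $r(t)$. It is sub-Gaussian because $0\le E_i\le1+\log(1+n_i)$ and $n_i$ has a geometric tail. ∎

## 4. Proof of Theorem 1

Call a random variable $W$ a **$\delta$-estimate** of a number $x$ if
$$\mathbb EW=x,\qquad \mathbb P(|W-x|>1)\le\delta,\qquad \mathbb E(|W-x|-1)_+\le\delta .$$
We use a known Poisson rejection device; see [14, 15].

**Lemma 10.** Let $\lambda_0$ be a known probability measure, and let $\phi$ be a function with $|\phi|\le5$. Suppose independent $\delta$-estimates of $\phi(\sigma)$ are available at each point $\sigma$. Then we can sample within TV distance $2\delta$ of the law proportional to $e^{-\phi}\lambda_0$. Except with probability $\delta$, this uses $O(\log(1/\delta))$ estimates.

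*Proof.* Draw $\sigma\sim\lambda_0$ and $P\sim\mathrm{Poisson}(12)$. Draw $P$ estimates of $\phi(\sigma)$ and clip them to $[-6,6]$, obtaining $\bar W_1,\dots,\bar W_P$. Accept $\sigma$ with probability $\prod_{i\le P}\frac{6-\bar W_i}{12}$, and otherwise repeat.

Given $\sigma$, the acceptance probability is $\exp(-6-\mathbb E\bar W_1)\ge e^{-12}$. Also $|\mathbb E\bar W_1-\phi(\sigma)|\le\delta$. The output density is therefore within a factor $e^{\pm2\delta}$ of the desired one. The cost bound follows from geometric and Poisson tail bounds. ∎

For now, assume that calls are exact. Set
$$H=\log\frac{500\sqrt\beta}{\bar\nu\varepsilon},\qquad B=\beta+H+d\log\kappa+2,\qquad \delta=e^{-A\Lambda},$$
where $A$ is a large absolute constant. Both $H$ and $\log B$ are $O(\Lambda)$.

Let $\mathcal R$ be the smallest interval that contains $[e^{-2B/\nu},B^2]$ and whose endpoints are powers of two. By Lemma 6(a), $f\ge f(1)+H$ at both endpoints. In particular $\tau_*\in\mathcal R$.

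**Step 1: an implicit partition.** The interval $\mathcal R$ consists of $O(B/\bar\nu)$ *octaves* $[2^k,2^{k+1}]$. Bisecting an octave $j$ times gives dyadic intervals of *depth* $j$. All these intervals satisfy $h\le\tau/3$.

By Lemma 6(d), an interval of depth $j$ has $\eta\le14B^44^{-j}$. So at some depth $J=O(\Lambda)$, every interval has $\eta\le c_0/\kappa$.

Imagine running the procedure of Lemma 8 independently on every dyadic interval of depth at most $J$. There are $e^{O(\Lambda)}$ such intervals, so all runs satisfy the conclusions of that lemma except with probability $e^{O(\Lambda)}\delta$. Condition on any such outcome.

Call the maximal intervals on which a pair is returned **cells**. The cells tile $\mathcal R$, and each has a certificate. The parent of any cell of positive depth has $\eta>c_0/\kappa$.

The algorithm performs a run only when it is needed, and stores the result. Finding the cell on a given side of a given point takes at most $J+1$ runs.

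**Step 2: counting cells.** We claim there is
$$N=O\big(\sqrt\kappa\,\Lambda^{5/2}/\bar\nu\big)$$
such that any interval $\mathcal I\subset\mathcal R$ on which $f$ oscillates by at most $H+9$ contains at most $N-2$ cells.

By Lemma 6(b), $\log\mathcal I$ has length at most $2+4(H+9)/\nu$. So $\mathcal I$ meets $O(\Lambda/\bar\nu)$ octaves.

Fix an octave and a depth. Consider the dyadic intervals of that octave and depth that lie in $\mathcal I$ and have $\eta>c_0/\kappa$. Suppose there are $n$ of them. List them from left to right, and let $\Delta_i$ be the increment of $f$ over the left half of the $i$-th.

The increment over its right half exceeds $\Delta_i+c_0/\kappa$. By convexity, $\Delta_{i+1}>\Delta_i+c_0/\kappa$. The total variation of the convex function $f$ on $\mathcal I$ is at most $2(H+9)$. Pairing $i$ with $n+1-i$ gives
$$\frac{c_0}\kappa\Big\lfloor\frac{n^2}4\Big\rfloor\le\sum_i|\Delta_i|\le2(H+9).$$
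Hence $n=O(\sqrt{\kappa\Lambda})$.

At most two further intervals of this depth overlap $\mathcal I$ without lying in it. Every cell in $\mathcal I$ is either an octave or a child of one of the intervals just counted. Summing over octaves and depths proves the claim.

**Step 3: estimating differences of $f$.** Suppose the segment between $\tau_0$ and $\sigma$ is covered by at most $N$ cells. Then $f(\sigma)-f(\tau_0)$ is a known number plus a signed sum of at most $2N$ values $r(t)$ from Lemma 9.

Estimate each of these by the mean of $CN\log(1/\delta)$ independent copies of its estimator. The total error is centered and sub-Gaussian, with variance proxy $O(1/(C\log(1/\delta)))$. For large $C$, this gives a $\delta$-estimate of $f(\sigma)-f(\tau_0)$ from $O(N^2\Lambda)$ copies. The same guarantee holds for each partial sum along the segment.

**Step 4: locating the bulk.** A *march* to the right from $\tau_0$ visits the successive cell endpoints $\sigma_1<\sigma_2<\cdots$ beyond $\tau_0$. It keeps the running estimates $e_j$ of $f(\sigma_j)-f(\tau_0)$ from Step 3. It stops at the first $j$ for which one of the following holds, checked in this order:

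- **descent:** $e_j\le-2$;
- **wall:** $e_j\ge H+1$, or $\sigma_j$ is an endpoint of $\mathcal R$.

A march to the left is defined symmetrically. Except with probability $N\delta$, all estimates with $j\le N$ have error at most $1$. Assume this for every march.

A march stops within $N$ steps. Otherwise $f(\sigma_j)-f(\tau_0)\in[-3,H+2]$ for all $j\le N$. On each cell, Lemma 9 puts $f$ within $2$ of an affine function, so $f$ lies below its chord by at most $4$. Thus $f$ would oscillate by at most $H+9$ on an interval containing $N-1$ cells, contradicting Step 2.

Now run bisection on $\log\mathcal R$. At each midpoint $\log\tau_0$, march in both directions.

- If a march ends in descent, then $f(\sigma_j)\le f(\tau_0)-1$. So $\tau_*$ lies on that side, and we keep that half.
- If both marches end at walls $\sigma_-<\tau_0<\sigma_+$, we stop.

By Lemma 6(c), descent is impossible once the bracket has length at most $r_0$. So we stop after $O(\Lambda)$ rounds.

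At that point $f(\sigma_\pm)\ge f(\tau_*)+H$, and convexity gives $\tau_*\in\mathcal W:=[\sigma_-,\sigma_+]$. Integrating in $u=\log\tau$ and using Lemma 6(b) and (c),
$$\lambda(\mathcal W^c)\le\frac{2e^{-H}(1+2/\nu)}{2r_0e^{-1}}\le\frac\varepsilon{10}.$$

**Step 5: sampling.** Let $\hat f$ linearly interpolate the last two marches' estimates at the cell endpoints in $\mathcal W$. If $\tau_0$ is itself a cell endpoint, use the value $0$ there. Then
$$\phi=f-f(\tau_0)-\hat f$$
satisfies $|\phi|\le5$ on $\mathcal W$, and Step 3 provides fresh $\delta$-estimates of $\phi$.

Apply Lemma 10 with $\lambda_0\propto1_{\mathcal W}\,e^{-\hat f(\tau)}d\tau/\tau$. This produces $\tau$ within TV distance $2\delta$ of $\lambda(\cdot\mid\mathcal W)$. Output a sample from $\rho_{\tau^p}$.

**Step 6: cost and error.** There are $O(\Lambda)$ marches, and Step 5 uses $O(\Lambda)$ estimates except with probability $\delta$. Together they use
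$$O(N^2\Lambda^2)=O(\kappa\bar\nu^{-2}\Lambda^7)$$
copies of the estimator in Lemma 9. Every toss shows heads with conditional probability at least $e^{-4}$. So the number of tosses has the same order, except with probability $\delta$.

The procedure of Lemma 8 is run $O(\Lambda NJ)$ times, at cost $O(\sqrt\kappa\Lambda^2)$ each. This also fits within the bound $M$.

Abort and output $0$ if the budget $M$ would be exceeded or a step cannot be carried out. By (3), the TV error is at most $\varepsilon/10+e^{O(\Lambda)}\delta$. The constant in this exponent does not depend on $A$, so the error is at most $\varepsilon/2$ for large $A$.

Finally, couple inexact calls to exact ones, one at a time. At most $M$ calls of accuracy $\varepsilon/(2M)$ add at most $\varepsilon/2$ to the error. ∎

## 5. Proof of Corollary 3

**Convexity.** Suppose $|\nabla V|^2\le\alpha C_VV$. Then
$$\sqrt{V(x)}\le\sqrt{V(0)}+\tfrac12\sqrt{\alpha C_V}\,|x| . \tag{6}$$
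Comparing with $V\ge\frac\alpha2|x|^2$ shows that $C_V\ge2$. For $\gamma=1-1/C_V$,
$$\nabla^2V^\gamma=\gamma V^{\gamma-1}\Big(\nabla^2V-\frac{\nabla V\nabla V^\top}{C_VV}\Big)\succeq0 .$$
So $(\mathrm B_\nu)$ holds with $\nu=\beta/\gamma-d$ whenever this is positive. Since $|\nabla V|^2\le2LV$ always holds, we may always take $C_V=2\kappa$. This proves (1).

Under (H), we have $\beta>1+C_Vd/4\ge1+\gamma d$. Hence $\nu>1$, which implies $(\mathrm B_1)$.

**A moment bound.** Let $r=2+\delta_0d/2$ and $m_r=(\mathbb E_\pi|X|^r)^{1/r}$. Since $\nu_0\ge2+\delta_0d>r$, this moment is finite, and the divergence of $x|x|^{r-2}V^{1-\beta}$ integrates to zero. Thus
$$(d+r-2)\,\mathbb E_\pi\big[|X|^{r-2}V\big]=(\beta-1)\,\mathbb E_\pi\big[|X|^{r-2}\langle X,\nabla V\rangle\big]\ge(\beta-1)\alpha\,m_r^r .$$
Apply (6) and the inequalities of Minkowski and Jensen. Since $\beta-1=(1+\delta_0)C_Vd/4$, we get
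$$\tfrac12\sqrt{\alpha C_V}\Big(\sqrt{1+\delta_0}-\sqrt{1+\delta_0/2}\Big)m_r\le\sqrt{(1+\delta_0/2)V(0)} .$$
Hence
$$m_r\le\bar m:=6(1+1/\delta_0)\sqrt{V(0)/\alpha}.$$

**From TV to $W_2$.** Sample with TV error $\varepsilon'$, and replace the output by $0$ if its norm exceeds $R=\bar m\,\varepsilon'^{-1/r}$. By Markov's inequality, the result $\hat X$ can be coupled to $X\sim\pi$ with $\mathbb P(X\ne\hat X)\le2\varepsilon'$. Hölder's inequality gives
$$\|X-\hat X\|_{L^2}\le\bar m(2\varepsilon')^{1/2-1/r}+R(2\varepsilon')^{1/2}\le4\bar m\,\varepsilon'^{\,1/2-1/r}.$$
If $\delta_0\ge c/d$, the exponent $1/2-1/r$ is bounded below and $\bar m=O(d\sqrt{V(0)/\alpha})$. So $\varepsilon'=(\varepsilon/d)^{O(1)}$ suffices, and Corollary 2 applies. ∎

## 6. Proof of Theorem 4

Normalize $V(0)=1$. Put $U=V-1$ and $\psi(t)=-\log\int e^{-e^tU}$. In the mixture representation of $\pi$ by the laws $\rho_s$, the variable $t=\log s$ has density proportional to $\exp(\beta t-e^t-\psi(t))$.

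**Truncation.** The quadratic bounds on $U$ show that the density of $s$ is at most $\kappa^{d/2}$ times the $\mathrm{Gamma}(\nu_0/2,1)$ density. Also $\mathbb Es=\mathbb E_\pi[\beta/V]\le\beta$. Therefore
$$\mathbb P(|t|>T)\le2\kappa^{d/2}e^{-T\nu_0/2}+\beta e^{-T}\le\varepsilon/5 .$$

**Concentration.** As in Lemma 6, $\psi'(t)=\mathbb E_{\rho_s}[sU]\in[0,d]$. We follow the argument of [16]. Prékopa's theorem, applied to $e^{-sU(y/s)}$, shows that $s\mapsto\log\big(s^d\int e^{-sU}\big)$ is concave. Its tangent-line inequality between $s$ and $(1-\ell)s$ gives
$$\log\mathbb E_{\rho_s}e^{\ell(sU-\psi'(t))}\le d\big(-\ell-\log(1-\ell)\big)\le d\ell^2\qquad(|\ell|\le\tfrac12). \tag{7}$$
In particular $\operatorname{Var}_{\rho_s}(sU)\le d$. Hence $\psi''=\psi'-\operatorname{Var}_{\rho_s}(sU)$ lies in $[-d,d]$.

**Estimation.** Let $n=\lceil8dT^2\log(2/\delta)\rceil$. For $|t|\le T$, split the segment from $0$ to $t$ into $n$ equal parts. Independently for each $i$, draw $t_i$ uniformly from the $i$-th part, draw $X_i\sim\rho_{e^{t_i}}$, and put $Y_i=e^{t_i}U(X_i)$. Then $\frac tn\sum_iY_i$ is unbiased for $\psi(t)-\psi(0)$.

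On each part, $\psi'$ varies by at most $dT/n\le\sqrt d$. By (7) and Hoeffding's lemma, the error $\mathcal E$ satisfies
$$\log\mathbb Ee^{\ell\mathcal E}\le2d\ell^2T^2/n\qquad(|\ell|\le n/(2T)).$$
Take $|\ell|=\ell_0:=n/(4dT^2)$. This gives $\mathbb P(|\mathcal E|>x)\le2e^{\ell_0/2-\ell_0x}$, so the estimator is a $\delta$-estimate. The same bound holds for its partial sums.

**Sampling.** Run the estimator for $t=\pm T$ and keep all partial sums. Between grid points, $\psi$ changes by at most $1$. So, except with probability $2n\delta$, we obtain a step function $\hat\psi$ within $2$ of $\psi-\psi(0)$ on $[-T,T]$.

Apply Lemma 10 with
$$\lambda_0\propto1_{[-T,T]}\,e^{\beta t-e^t-\hat\psi(t)}dt,\qquad \phi=\psi-\psi(0)-\hat\psi,$$
and output a sample from $\rho_{e^t}$.

Choose $\delta=c(\varepsilon/(dT))^3$ with a small absolute constant $c$. The error is then at most $\varepsilon/2$, and the cost is $O(n\log(1/\delta))$. The budget and inexact calls are handled as in Step 6 of Section 4. ∎

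## 7. Proof of Theorem 5

We construct targets for which the mass of a fixed ball reveals the determinant of a hidden matrix. We then show that learning this determinant takes $\Omega(d)$ matrix–vector products.

In this section $p=d/\beta\in[1/\theta,2)$. Constants depend only on $\theta$ and $\zeta$, and all $o(1)$ terms are uniform in $\beta$.

### Step 1: a radial profile

Define
$$\omega(r)=\begin{cases}(3+6r^2-r^4)/8,&r\le1,\\ r,&r\ge1,\end{cases}\qquad k(r)=\frac{(r-8)_+^3}{r^2},\qquad v=\omega^p+k^2,\qquad W=v^{1/p}.$$
The functions $\omega$ and $k$ are $C^2$, convex and nondecreasing. The function $W$ is convex and nondecreasing, because it is the $\ell^p$ norm of $(\omega,k^{2/p})$. It equals $r$ on $[1,8]$ and exceeds $r$ elsewhere.

The Hessian of $v(|x|)$ has eigenvalues $v''$ and $v'/r$. These are positive and continuous for $(r,p)\in[0,\infty)\times[1/\theta,2]$. For large $r$ they lie in $[1,5]$, uniformly in $p$. So they lie between two positive constants. Consequently $v\asymp r^2$ and $rv'\asymp v$ on $r\ge1$.

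For both $P=v$ and $P=W^{1+\zeta}$, viewed as radial functions, we therefore have
$$|\nabla P|\le CP/r,\qquad \nabla^2P\succeq cPr^{-2}I\qquad(r=|x|\ge1). \tag{8}$$
For the second choice of $P$, this uses $rW'\asymp W$ and $(W^{1+\zeta})''\ge\zeta(1+\zeta)W^{\zeta-1}W'^2$.

### Step 2: hiding a matrix

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,2]$ and $1$ on $[4,\infty)$. For symmetric $\Sigma$ with $\|\Sigma-I\|\le\varrho\le1/2$, put
$$g(x)=\frac p2\,\chi(|x|)\log\frac{x^\top\Sigma x}{|x|^2},\qquad V_\Sigma(x)=v(|x|)\,e^{g(x)} .$$
Direct differentiation gives the dimension-free bound $|g|+r|\nabla g|+r^2\|\nabla^2g\|\le C\varrho$.

For bounded $t$, we have
$$e^{-tg}\nabla^2(Pe^{tg})-\nabla^2P=t\big(\nabla P\nabla g^\top+\nabla g\nabla P^\top\big)+P\big(t\nabla^2g+t^2\nabla g\nabla g^\top\big).$$
The right side vanishes for $r\le2$. Elsewhere its norm is at most $C\varrho P/r^2$, by (8).

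Apply this with $(P,t)=(v,1)$ and with $(P,t)=(W^{1+\zeta},(1+\zeta)/p)$. For a sufficiently small constant $\varrho$, we conclude:

- $V_\Sigma$ has minimizer $0$, and its Hessian lies between fixed positive multiples of $I$;
- $V_\Sigma^{(1+\zeta)\beta/d}$ is convex.

A query to $V_\Sigma$ at $x$ can be answered from the single product $\Sigma x$.

### Step 3: the mass of a ball

Let $\pi_\Sigma\propto V_\Sigma^{-\beta}$, and let $\Theta$ be uniform on the unit sphere. Under $\pi_\Sigma$, the radius has law proportional to
$$\Big(\frac r{W(r)}\Big)^d\,\mathsf M(\chi(r))\,\frac{dr}r,\qquad \mathsf M(t)=\mathbb E(\Theta^\top\Sigma\Theta)^{-td/2}.$$
Here $\mathsf M(0)=1$. The volume formula for an ellipsoid gives $\mathsf M(1)=D:=(\det\Sigma)^{-1/2}$. Jensen's inequality gives $\mathsf M(t)\le D^t$ for $t\in[0,1]$.

The integral of $(r/W)^d\,dr/r$ outside $[1,8]$ is $o(1)$. On $(0,1)$ and $(8,16)$, this follows by dominated convergence. For $r\ge16$, we have $k^2\ge r^2/64$. The weighted AM–GM inequality and $\beta(2-p)=\nu_0\ge1$ then give
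$$(r/W)^d\le(1+r^{2-p}/64)^{-\beta}\le(64/65)^\beta\,r^{-1/65}.$$

The unnormalized masses are therefore:

- $\log2+o(1)$ on $\{r\le2\}$;
- at most $\max(1,D)\log2$ on $\{2<r<4\}$;
- $D(\log2+o(1))$ on $\{r\ge4\}$.

It follows that
$$D\le1\ \Rightarrow\ \pi_\Sigma(|x|\le2)\ge\tfrac13-o(1),\qquad D\ge20\ \Rightarrow\ \pi_\Sigma(|x|\le2)\le\tfrac1{21}+o(1). \tag{9}$$

### Step 4: two random matrices

Shifted Wigner matrices were used for trace-estimation lower bounds in [17], and we use the same idea.

Let $G=(\Xi+\Xi^\top)/\sqrt2$, where $\Xi$ has independent standard Gaussian entries. Put $A=I+\sigma G/\sqrt d$ for a small constant $\sigma>0$. Let $\varphi$ be a $2$-Lipschitz function that equals $\log$ on $[1/2,3/2]$. Define the deterministic number $\ell=\mathbb E\operatorname{tr}\varphi(A)$, and set
$$\Sigma_\pm=e^{-\ell/d}\Big(A\pm\frac{14}dI\Big).$$
Since $|\operatorname{tr}\varphi(A)|\le2\sigma\|G\|_{\rm HS}$, we have $|\ell|\le3\sigma d$.

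By the Hoffman–Wielandt inequality, $\operatorname{tr}\varphi(A)$ is a $2\sqrt2\,\sigma$-Lipschitz function of $\Xi$. The Gaussian Poincaré inequality bounds its variance by $8\sigma^2$. Also $\|G\|\le3\sqrt d$ with probability $1-o(1)$.

Hence, for small $\sigma$ and large $d$, the following hold together with probability at least $0.99$:
$$\|A-I\|\le\tfrac14,\qquad\|\Sigma_\pm-I\|\le\varrho,\qquad|\log\det A-\ell|\le1 .$$
On this event, $\frac{d}{dt}\log\det(A+tI)\ge d/2$ for $|t|\le14/d$. So $\log\det\Sigma_+\ge6$ and $\log\det\Sigma_-\le-6$. Thus $D\le1$ for $\Sigma_+$, and $D\ge e^3>20$ for $\Sigma_-$.

Suppose an algorithm achieves TV error $1/10$ with $q<d$ queries. Run it on $\Sigma_+$ or $\Sigma_-$, answering each query by a matrix–vector product. Stop it with output $0$ if an answer is undefined or it exceeds $q$ queries.

By (9), its output lies in $\{|x|\le2\}$ with probability at least $0.99(\frac13-\frac1{10})-o(1)$ for $\Sigma_+$. For $\Sigma_-$, this probability is at most $\frac1{21}+\frac1{10}+0.01+o(1)$. So, for large $d$, the two transcript laws (including the algorithm's random seed) have TV distance at least $0.05$.

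### Step 5: the information in each query

Products with $\Sigma_\pm$ are equivalent to products with $A\pm14I/d$. By linearity, we may assume that the query vectors $x_1,\dots,x_q$ are orthonormal.

Conditionally on the first $j-1$ answers, the compression of $G$ to $\{x_1,\dots,x_{j-1}\}^\perp$ is again a symmetric Gaussian matrix with the same entry variances. This follows by induction from orthogonal invariance and independence of the entries.

The $j$-th answer therefore has three parts:

1. Its components along earlier queries are already determined by symmetry.
2. Its component along $x_j$ has law $N(1\pm14/d,\,2\sigma^2/d)$.
3. The rest is an independent Gaussian vector whose law does not depend on the sign.

By the chain rule, the KL divergence between the two transcripts is at most
$$q\cdot\frac{(28/d)^2}{4\sigma^2/d}=\frac{196\,q}{\sigma^2d}.$$
Pinsker's inequality requires this to be at least $2(0.05)^2$. Hence $q\ge cd$. ∎

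## References

[1] Y. He, T. Farghly, K. Balasubramanian, M. A. Erdogdu. *Mean-square analysis of discretized Itô diffusions for heavy-tailed sampling.* arXiv:2303.00570.

[2] Y. He, A. Mousavi-Hosseini, K. Balasubramanian, M. A. Erdogdu. *A separation in heavy-tailed sampling: Gaussian vs. stable oracles for proximal samplers.* arXiv:2405.16736.

[3] F. Milinanni, T. Farghly, J. Yang. *Rapid mixing of stereographic MCMC for heavy-tailed sampling.* arXiv:2610.18513.

[4] K. Chandrasekaran, A. Deshpande, S. Vempala. *Sampling s-concave functions: the limit of convexity based isoperimetry.* RANDOM 2009.

[5] M. Brešar, A. Mijatović. *Diffeomorphic Markov chain Monte Carlo: fast mixing for heavy-tailed distributions.* arXiv:2608.04284.

[6] OpenAI. *Subpolynomial query complexity for well-conditioned log-concave sampling.* Preprint, github.com/openai/math, September 2026.

[7] W. Guo, B. Yuan, Y. He, J. Liang, M. Tao, Y. Chen. *Subpolynomial-query proximal sampling beyond log-concavity.* arXiv:2611.03442.

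[8] F. Chen, S. Chewi, J. Lu, M. S. Zhang. *High-accuracy simulation of Picard HMC, part I: Gaussian cloud correction.* arXiv:2609.38710.

[9] L. Caffarelli. *Monotonicity properties of optimal transportation and the FKG and related inequalities.* Comm. Math. Phys. 214 (2000).

[10] G. Pisier. *Probabilistic methods in the geometry of Banach spaces.* Lecture Notes in Math. 1206 (1986).

[11] R. Eldan, B. Klartag. *Dimensionality and the stability of the Brunn–Minkowski inequality.* arXiv:1110.6584.

[12] C. H. Bennett. *Efficient estimation of free energy differences from Monte Carlo data.* J. Comput. Phys. 22 (1976).

[13] M. H. DeGroot. *Unbiased sequential estimation for binomial populations.* Ann. Math. Statist. 30 (1959).

[14] A. Beskos, O. Papaspiliopoulos, G. O. Roberts, P. Fearnhead. *Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes.* J. R. Stat. Soc. B 68 (2006).

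[15] F. Chen, S. Chewi, C. Daskalakis, A. Rakhlin. *High-accuracy sampling for diffusion models and log-concave distributions.* arXiv:2602.01338.

[16] M. Fradelizi, M. Madiman, L. Wang. *Optimal concentration of information content for log-concave densities.* High Dimensional Probability VII (2016).

[17] S. Jiang, H. Pham, D. P. Woodruff, Q. Zhang. *Optimal sketching for trace estimation.* NeurIPS 2021.
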